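\documentclass[letterpaper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\setlist{itemsep=1pt,topsep=2pt}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\rk}{\mathsf{r}}

\title{Worst-case efficient updates in AVL trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jug\'e recently proved that AVL trees can be updated top-down, with a fixed look-ahead and an amortised constant number of write operations. We determine when the amortisation can be removed. Without the top-down requirement, it can: ordinary AVL trees, storing no additional information, can be maintained with $\calO(\log n)$ time and $\calO(1)$ writes per update in the worst case. With that requirement, it cannot: for a look-ahead $\lambda$ larger than an absolute constant, the optimal worst-case number of writes is $\Theta(1+\log(n)/\lambda)$, and one algorithm attains this bound together with an amortised constant cost.
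\end{abstract}

\section{Introduction}\label{sec:intro}

AVL trees~\cite{AVL62} are the oldest family of balanced binary search trees. They require the two children of each node to have heights that differ by at most one, and they support searches, insertions and deletions among $n$ keys in time $\calO(\log n)$. Their balance condition is rigid, and restoring it may be expensive: the textbook algorithm can spend $\Theta(\log n)$ rotations per update, even in the amortised sense~\cite{ALT16}.

Jug\'e~\cite{J25} showed that this is a defect of the algorithm rather than of the trees. He gave an algorithm that works top-down with a fixed look-ahead and performs $\calO(m)$ write operations during $m$ updates of an initially empty tree. A single update may still write all along a branch, however. This leaves two questions:
\begin{enumerate}[label=$\mathsf{Q}_{\arabic*}$:]
\item can AVL trees be maintained with $\calO(1)$ writes in \emph{every} update?
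\item can this be done top-down, with a fixed look-ahead?
\end{enumerate}

We answer the first question positively and the second one negatively, and we find the optimal trade-off between look-ahead and writes. The model is described in Section~\ref{sec:prelim}, and Table~\ref{table:results} summarises the results.

\begin{theorem}\label{thm:constant}
There is a deterministic algorithm that maintains an initially empty AVL tree under insertions and deletions, in which every update takes time $\calO(\log n)$ and performs $\calO(1)$ write operations. It stores nothing but the AVL tree between two updates.
\end{theorem}

\begin{theorem}\label{thm:upper}
For every integer $\lambda\geqslant120$, there is a top-down algorithm with look-ahead $\lambda$ that maintains an initially empty AVL tree with $\calO(1)$ amortised and $\calO(1+\log(n)/\lambda)$ worst-case write operations per update. The implied constants do not depend on $\lambda$.
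\end{theorem}

\begin{theorem}\label{thm:lower}
Consider any deterministic top-down algorithm with look-ahead $\lambda\geqslant1$, at a time when its tree has $n\geqslant1$ keys. There is a sequence of alternating insertions and deletions whose last update performs at least $\lfloor\log_2(n)/(3\lambda+4)\rfloor-1$ write operations.
\end{theorem}

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|l|c|c|c|}
\hline
Algorithm & Amortised writes & Worst-case writes & Top-down\\
\hline
Textbook~\cite{AVL62,ALT16} & $\Theta(\log n)$ & $\Theta(\log n)$ & no\\
Jug\'e~\cite{J25} & $\calO(1)$ & $\calO(\log n)$ & fixed look-ahead\\
\hline
Theorem~\ref{thm:constant} & $\calO(1)$ & $\calO(1)$ & no\\
Theorem~\ref{thm:upper} & $\calO(1)$ & $\calO(1+\log(n)/\lambda)$ & look-ahead $\lambda$\\
Any (Theorem~\ref{thm:lower}) & & $\Omega(1+\log(n)/\lambda)$ & look-ahead $\lambda$\\
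\hline
\end{tabular}
\caption{Write operations per update in an AVL tree with $n$ keys.}
\label{table:results}
\end{table}

To our knowledge, no worst-case bound $o(\log n)$ was known for AVL trees, even when only rotations are counted. Red-black trees~\cite{T83} and weak AVL trees~\cite{HST15} need $\calO(1)$ rotations per update, but their algorithms may change $\Theta(\log n)$ colours or ranks. Xing and Aref~\cite{XA26} limit each insertion in a B$^+$-tree to one split, by splitting the lowest critical node of the branch. Finally, several search trees can be updated in constant worst-case time once the position of the key is known. They store lists of logarithmic or polylogarithmic size in their leaves~\cite{LO88,F96,EKAH19}, or use nodes of unbounded degree~\cite{BLMTT03,AT07}, and they keep auxiliary data. None of this is directly available in an AVL tree.

We nevertheless borrow several ideas. Representing a multiway node by a small binary tree goes back to~\cite{B72,GS78}, and preemptive top-down splitting appears in~\cite{GS78}. Our loads are the weights of weight-balanced B-trees~\cite{AV03}, with the slack that makes rebalancing rare in~\cite{HM82}. Using pieces of logarithmic size to give the upper levels time to react comes from~\cite{LO88,F96}, and a background scan that follows the variations of $\log n$ is used in~\cite{EKAH19}. Hiding bits in the layout of the data is the usual device of implicit data structures~\cite{M86}.

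Our upper bounds have two limitations. First, their constants are far too large for practical use, and were chosen to keep the proofs short. Second, our algorithms only update trees that they have built, whereas those of~\cite{J25} can be run on any AVL tree. Section~\ref{sec:writes} shows that some such restriction is necessary in Theorem~\ref{thm:constant}.

After the preliminaries, Section~\ref{sec:blocks} shows that AVL trees can simulate multiway trees whose degrees vary in a wide range. We use this simulation to prove Theorem~\ref{thm:constant} in Section~\ref{sec:constant}. Theorems~\ref{thm:upper} and~\ref{thm:lower} are proved in Section~\ref{sec:td}.

\section{Preliminaries}\label{sec:prelim}

\subsection{AVL trees and write operations}\label{sec:writes}

We follow the notation of~\cite{J25}. The sub-tree rooted at a node $x$ is $\calT(x)$, and the \emph{rank} $\rk(x)$ is its height. Missing children are \emph{null nodes}, of rank $-1$, so that a tree with $n$ keys has $n+1$ null nodes. In an AVL tree, the rank of a node exceeds that of each child by $1$ or $2$. Every node counts among its own ancestors and descendants. Keys come from a dense linear order without endpoints, and $\log n$ stands for $\log(n+2)$ in upper bounds.

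A node stores its key, two child pointers and its balance, i.e., the difference between the ranks of its children. The tree is given by a pointer to its root and by the rank of this root. (Theorem~\ref{thm:constant} does not need the latter, which can be recomputed in time $\calO(\log n)$.) A \emph{write operation} changes one of these fields, or creates or removes a node. The working memory of an update is not counted, and our algorithms discard it when the update ends.

No algorithm can use $\calO(1)$ writes on every AVL tree. Indeed, by induction, an AVL tree of rank $r$ has $2^{r+1}-\sum_x2^{\rk(x)-1}$ null nodes, where $x$ ranges over the nodes of non-zero balance. If the tree has $2^h$ keys, then $r\geqslant h$ and the sum equals $2^{r+1}-1-2^h$. This number has $r$ non-zero binary digits, so the sum has at least $h$ terms. Hence, inserting a key in the perfect tree with $2^h-1$ keys costs at least $h$ writes.

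\subsection{Top-down algorithms}\label{sec:model}

Let $\lambda\geqslant1$ be an integer. The \emph{window} of a node $x$ is the set of its non-null descendants of rank larger than $\rk(x)-\lambda$. In the terminology of~\cite{J25}, these are the ancestors of the $\lambda$-cut of $\calT(x)$. The \emph{search path} of a key $\kappa$ leads from the root to the null node where $\kappa$ belongs or, if $\kappa$ is present, to the null node just before $\kappa$.

An algorithm is \emph{top-down with look-ahead $\lambda$} if it inserts or deletes a key $\kappa$ in a sequence of \emph{steps}. Each step has a \emph{current node} $x$, which is the root in the first step. During a step, the algorithm
\begin{enumerate}[label=(\roman*)]
\item may compare $\kappa$ with the keys in the window of $x$, and has no other access to $\kappa$;
\item may rearrange the window, leaving the sub-trees below it unchanged, so as to replace $\calT(x)$ by another AVL tree, which must have the same rank unless $x$ is the root;
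\item chooses the next current node on the search path of $\kappa$, among the nodes of this window and their children.
\end{enumerate}
In the last step, $\rk(x)<\lambda$, so that the window is the whole of $\calT(x)$, and (ii) may also add or remove a node. If a key to be deleted lies above this last window, the algorithm keeps a pointer to it and overwrites it with an adjacent key taken from the last window.

The condition on ranks in (ii) says that the ancestors already left behind need no further attention. The top-down algorithms of~\cite{J25} have this form, for a constant $\lambda$.

\section{Block trees}\label{sec:blocks}

\subsection{From block trees to AVL trees}\label{sec:embedding}

Throughout the article, we set
\[
a=2^{44},\qquad B=60a,\qquad b=65B,\qquad R=12b<2^{60}.
\]
A \emph{block tree} is a multiway search tree whose null nodes all have the same depth. Its other nodes are called \emph{blocks}. A block of \emph{degree} $d$ has $d$ children and $d-1$ keys. Null nodes have \emph{level} $0$, their parents have level $1$, and so on up to the root block, whose level is denoted by $H$. Blocks other than the root are called \emph{proper}. We require that
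\begin{itemize}
\item each proper block has a degree in $[a,b]$ and carries a \emph{label} in $\{0,\ldots,99\}$;
\item the root has degree at most $R$, and at least $12$ if $H\geqslant2$.
\end{itemize}
Thus, a block tree with $n$ keys satisfies
\begin{equation}\label{eq:size}
2^{44(H-1)}\leqslant n+1\leqslant2^{60H}.
\end{equation}

\begin{lemma}\label{lem:sizes}
For each integer $d\in[2^{42},2^{59}]$, some AVL tree of rank $58$ has exactly $d$ null nodes.
\end{lemma}

\begin{proof}
Let $N_0=1$, $N_1=2$ and $N_h=N_{h-1}+N_{h-2}$. We show that AVL trees of rank $h-1$ can have any number of null nodes in $[N_h,2^h]$. This is clear for $h\leqslant1$. For $h\geqslant2$, by induction, roots of non-zero balance give the interval $[N_h,3\cdot2^{h-2}]$, and roots of zero balance give $[2N_{h-1},2^h]$. No integer is missed, because $2N_{h-1}\leqslant3\cdot2^{h-2}+1$. Finally, $N_{59}\leqslant((1+\sqrt5)/2)^{60}<2^{42}$.
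\end{proof}

We represent a proper block of degree $d$ and label $\ell$ by an AVL tree of rank $59$ on its keys. Both sub-trees of the root have rank $58$, and they have $\lfloor d/2\rfloor+\ell$ and $\lceil d/2\rceil-\ell$ null nodes, respectively. They exist by Lemma~\ref{lem:sizes}. We represent the root block by an AVL tree of minimal rank, which is at most $59$. Then, we recursively replace the null nodes of each of these small trees by the representations of the children of the block.

All children of a block of level $h$ are represented by trees of the same rank $60(h-1)-1$. Hence, the replacement changes no balance, and the result is an AVL tree. The nodes that come from blocks of level $h$ are exactly those whose rank lies in $[60(h-1),60h-1]$. A descent from the root can therefore recognise each block that it meets, and read its degree and label, in constant time.

Changing the keys, children or label of one block costs $\calO(1)$ writes. We rewrite its nodes and the pointer that leads to them, and the rank seen by its parent stays the same. From now on, we work with block trees and count the blocks that we modify.

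An \emph{elementary update} adds or removes one key and one null node in the block of level $1$ where the search path ends. If the key to be deleted lies in a higher block, its predecessor is the last key of that block of level $1$; we remove the predecessor and use it to overwrite the key.

\subsection{Loads and rebuilding}\label{sec:rebuild}

Fix a \emph{base level} $\beta\geqslant0$. The \emph{load} of a block of level $\beta+i$ with $N$ descendants of level $\beta$ is $9N/B^i$. Equivalently, each object of level $\beta$ has load $9$, and the load of a higher block is the sum of the loads of its children, divided by $B$. We say that an object is
\[
\text{\emph{fresh}, \emph{regular} or \emph{admissible} when its load lies in } [5,13],\ [4,14]\text{ or }[3,15],
\]
respectively. A degree is \emph{moderate} if it lies in $[B/5,5B]=[12a,b/13]$. An admissible block with admissible children has a moderate degree.

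A \emph{run} is a sequence of consecutive sibling blocks, or the root alone. To \emph{rebuild} a run, we destroy its blocks and distribute their children, in order, among $p$ newly \emph{born} blocks that take their place. The keys are distributed in the only way compatible with their order. The parent of the run survives, with a new degree. We use two kinds of rebuilding.
\begin{itemize}
\item \emph{By degree}, when the run has $D\geqslant B/5$ children in total. We take $p=\lceil D/(5B)\rceil$ and share the children as evenly as possible. If $p\geqslant2$, then $5B/2<D/p\leqslant5B$. So in all cases the new blocks have moderate degrees.
\item \emph{By load}, when the run has total load $\Lambda\geqslant6$ and its children are admissible. We take $p=\lfloor\Lambda/6\rfloor$, and end the $j$th new block at the first child where the cumulated contribution to $\Lambda$ reaches $j\Lambda/p$. Each child contributes at most $15/B$, so each new load is within $15/B$ of $\Lambda/p\in[6,12)$. The new blocks are therefore fresh, and have moderate degrees.
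\end{itemize}

Our operations may leave the root with any degree between $1$ and $2R$. We then \emph{normalise} it as follows. If its degree exceeds $R$, we rebuild it and put a new root above the resulting blocks; the new root has a degree between $R/(5B)=156$ and $10R/B=7800$. If $H\geqslant2$ and its degree is less than $12$, we destroy its children and let it adopt its grandchildren; its level decreases by one, and its degree then lies between $a$ and $11b$. Both rebuilding and normalising are implemented by relinking existing binary nodes.

\subsection{Repairing the lowest irregular block}\label{sec:repair}

To \emph{repair} a proper block, we rebuild by load the run formed by this block and an adjacent sibling. If both blocks and their children are admissible, then $6\leqslant\Lambda\leqslant30$, and the two blocks are replaced by between one and five fresh ones.

An \emph{event} changes the degree of one block of level $\beta+1$ by at most $3$. We say that it occurs \emph{below} each ancestor of that block. It changes the load of the ancestor of level $\beta+i$ by at most $27/B^i$. In our algorithms, the load of a proper block changes only through events.

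An event may make many blocks irregular at once. The next lemma will show that it suffices to repair the lowest one. All blocks in this lemma have levels larger than $\beta$.

\begin{lemma}\label{lem:lazy}
Consider a period in the life of a proper block $u$, such that
\begin{enumerate}[label=(\alph*)]
\item at its beginning, $u$ is regular and its descendants are admissible;
\item the descendants of $u$ born during the period are born fresh;
\item each event below $u$, except possibly the last, triggers the repair of an irregular strict descendant of $u$.
\end{enumerate}
Then the load of $u$ varies by at most $1/2$ during this period.
\end{lemma}

\begin{proof}
Let $\beta+i$ be the level of $u$, and let $t$ be the number of events below $u$. By (c), at least $t-1$ strict descendants of $u$ are destroyed while irregular. By (a), the number of strict descendants present at the beginning is at most $\sum_{j\geqslant1}(14/3)B^{i-j}\leqslant6B^{i-1}$. By (b), a descendant of level $\beta+j$ born later becomes irregular only after at least $B^j/27$ events below it. Each event occurs below only one block of each level, so
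\[
t-1\leqslant6B^{i-1}+\sum_{j\geqslant1}\frac{27t}{B^j}\leqslant6B^{i-1}+\frac t8.
\]
It follows that $t\leqslant8B^{i-1}$. The load of $u$ thus varies by at most $27t/B^i\leqslant216/B\leqslant1/2$.
\end{proof}

\section{Updates with a constant number of writes}\label{sec:constant}

\subsection{Overview}

In this section, the base level is $0$ and the events are the elementary updates. If all loads were known, Lemma~\ref{lem:lazy} would let us perform one repair per update. However, storing the loads costs $H$ writes per update, and recomputing them takes linear time. We therefore control loads only up to a \emph{threshold} level $L$ such that $B^L=\Theta(H)$, where they can be computed in time $\calO(\log n)$.

Above the threshold, we use permissions that travel downward. Some runs, called bundles, may be rebuilt at any time, because their parent has room for every possible outcome. Rebuilding a bundle passes the permission on to \emph{all} its children. Hence, work done for one branch never delays another branch. A block of level $L$ will be rebuilt after at most $H$ updates below it, which are too few to change its load significantly.

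Finally, $L$ must follow the variations of $H$. Decreasing it requires no preparation. Before increasing it, we need to regain control of the loads of level $L+1$ in the whole tree. This is the task of a slow background sweep.

\subsection{Bundles and colours}\label{sec:bundles}

Let $u$ be a block of level at least $2$ and degree $d\geqslant12$. To \emph{bundle} its children is to partition them into $\lfloor d/12\rfloor$ runs, called \emph{bundles}, and to forget their former bundles. Each bundle has $12$ blocks, except the last one, which has between $12$ and $23$. Bundles are created and dissolved only by the following rules.
\begin{itemize}
\item A newborn proper block belongs to no bundle, and its children are bundled unless they are null.
\item When $H\geqslant2$, the children of the root are bundled anew at the end of each normalisation, even one that does nothing else.
\item A repair first dissolves all bundles among the repaired block and its siblings.
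\end{itemize}

Consider a proper block of degree $d$ whose children consist of $k$ bundles and $f$ other children. We call it \emph{secure} if
\[
f+k\geqslant a\qquad\text{and}\qquad f+13(d-f)\leqslant b.
\]
A secure block has a degree in $[a,b]$. It remains secure when one of its bundles, of size $s$, is replaced by $p$ unbundled blocks with $1\leqslant p\leqslant13s$. Moreover, every proper block of moderate degree is secure, because $12a\leqslant d\leqslant12(f+k)+11$ and $13d\leqslant b$.

To \emph{push at} a proper block $v$ of level at least $L$, we find the lowest ancestor of $v$ that belongs to a bundle, rebuild that bundle, and normalise the root. Such an ancestor exists, because the children of the root are bundled.

The algorithm has a counter $\sigma\in\{0,1,2,3\}$, which determines the kind of rebuilding used in pushes and normalisations. \emph{A run of level $h$ is rebuilt by load if $h\leqslant L$, or if $h=L+1$ and $\sigma\geqslant2$. Otherwise, it is rebuilt by degree.}

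Lastly, each proper block is either \emph{old} or \emph{young}. A newborn block is old if and only if one of its children is an old block. A block is on the \emph{frontier} if it is old and has no old child. Only frontier blocks will be made young, so the parent of an old block is always old or the root. Each proper block has a colour bit, and one global bit says which colour means ``old''. When all proper blocks are young, changing this global bit makes them all old. We call this a \emph{flip}.

\subsection{Algorithm and complexity analysis}\label{sec:algorithm}

Set $\theta_\ell=B^\ell/1000$. As long as $H=1$, we let $L=1$ and $\sigma=0$, and an update consists of an elementary update and a normalisation. When $H\geqslant2$, an update runs the following instructions, and stops early if $H$ drops to $1$.
\begin{enumerate}[label=$\mathsf{U}_{\arabic*}$:]
\item Perform the elementary update, and let $u^1,\ldots,u^L$ be the blocks of levels $1,\ldots,L$ below which it occurs.
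\item Repair the lowest irregular block among $u^1,\ldots,u^{L-1}$, if there is one.
\item Push at $u^L$.
\item If the root has no old child, flip and replace $\sigma$ by $\min\{\sigma+1,3\}$. Otherwise, descend through old blocks to a frontier block $v$. If $v$ has level $L$ or $L+1$, push at $v$; if not, make $v$ young.
\item If $\sigma=3$ and $H\geqslant\theta_L$, increment $L$. Otherwise, if $L\geqslant2$ and $H<\theta_{L-1}$, decrement $L$. If $L$ has changed, set $\sigma=0$.
\end{enumerate}

An update changes $H$ by at most $2$. Hence, $\mathsf U_5$ ensures that $H\geqslant\theta_{L-1}$ between updates. In particular, $L<H$ whenever $H\geqslant2$, so that $u^L$ is a proper block and repairs do not affect the root. We prove in Section~\ref{sec:verify} that every rebuilding meets its precondition and that the following statements always hold:
\begin{enumerate}
\item every proper block of level at most $L$ is admissible;\label{st:adm}
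\item every proper block is secure;\label{st:secure}
\item $H\leqslant10\,\theta_L$.\label{st:height}
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:constant}, given these statements]
By statement~\ref{st:secure}, we maintain a block tree, hence an AVL tree. By statement~\ref{st:height}, we have $\theta_{L-1}\leqslant H<\theta_{L+1}$ between updates, so $L$ is determined by $H$ and its own parity. The label of a proper block records its colour, and whether it starts a bundle, continues one, or belongs to none. The label of the leftmost child of the root also records $\sigma$, the parity of $L$ and the global colour bit. This requires $2\cdot3\cdot4\cdot2\cdot2=96$ labels. Thus, the shape of the AVL tree encodes the entire state.

An update performs one elementary update, at most one repair and at most two pushes, and changes $\calO(1)$ further labels. A repair or push modifies only a run of at most $23$ blocks, their parent, siblings and children, and $\calO(1)$ blocks near the root. All degrees are bounded, so the update performs $\calO(1)$ writes.

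The descents take time $\calO(H)$. We obtain the loads that we need by traversing the sub-trees of $\calO(1)$ blocks of level $L$. By statement~\ref{st:adm}, each of these has size $\calO(B^L)$, and $B^L\leqslant1000BH$. By~\eqref{eq:size}, the total time is $\calO(\log n)$.
\end{proof}

\subsection{Verifying the three statements}\label{sec:verify}

We proceed by induction on time, assuming below that the three statements have held until the operation under consideration. An \emph{era} is a maximal period during which $H\geqslant2$ and $L$ is constant. Each era starts at the end of an update, with $\sigma=0$.

\begin{lemma}\label{lem:drift}
During one era, at most $10\,\theta_L-1$ pushes are performed at any given block, and the load of a proper block of level $L$ or $L+1$ varies by at most $1/10$.
\end{lemma}

\begin{proof}
Let $v$ be a proper block of level at least $L$. Let $x$ be its lowest ancestor that belongs to a bundle, and let $\mu$ be the level of $x$. We claim that $\mu$ never increases during the era. Repairs dissolve bundles only at levels less than $L$. If $x$ gets a new parent, or if the children of the root are bundled anew, $x$ still belongs to a bundle. If $x$ is destroyed, by a rebuilding or by the root, then either $x=v$, or the children of $x$ are bundled and $\mu$ decreases. This proves the claim. Each push at $v$ destroys $x$, and $1\leqslant\mu\leqslant H-1\leqslant10\,\theta_L-1$. The first assertion follows.

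If $v$ has level $L$, each event below $v$ is followed by a push at $v$. There are thus at most $10\,\theta_L$ such events, including one whose push may be pending. They change the load of $v$ by at most $90\,\theta_L/B^L=0.09$.

If $v$ has level $L+1$, each event below $v$ is followed by a push at a child of $v$. This push either coincides with a push at $v$, or consumes a bundle of children of $v$. There are at most $b$ such bundles, and none is created after the birth of $v$. Hence, the load of $v$ varies by at most $9(10\,\theta_L+b)/B^{L+1}\leqslant586/B\leqslant1/10$.
\end{proof}

\begin{lemma}\label{lem:ready}
When $\sigma\geqslant2$, every proper block of level $L+1$ has a load in $[1/2,76]$. When $\sigma=3$, every proper block of level $L$ or $L+1$ is regular.
\end{lemma}

\begin{proof}
During an era, old blocks of levels $L$ and $L+1$ are never made young. So the proper blocks of these levels that exist at one flip are all destroyed before the next flip of that era.

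If $\sigma\geqslant2$, each proper block of level $L+1$ was therefore born in the current era. It then had a moderate degree and admissible children, hence a load in $[3/5,75]$. If $\sigma=3$, each proper block of level $L$ or $L+1$ was born after the second flip of the era, hence in a rebuilding by load, and it was fresh. Lemma~\ref{lem:drift} concludes both cases.
\end{proof}

\paragraph{Statement~\ref{st:adm}.}
Let $u$ be a proper block whose level $h$ is at most the current threshold. By Lemma~\ref{lem:ready}, $u$ was regular each time, during its life, that $L$ increased from $h-1$ to $h$ or from $h$ to $h+1$. If the former never happened, then $u$ was born while $L\geqslant h$, and it was fresh. So $u$ has been regular at some time.

Suppose that $u$ is now irregular, and consider the period since it was last regular. Neither of the two increases occurs in this period. Hence, the period consists of a first part where $L>h$, followed by a second part where $L=h$; either part may be empty.

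In the first part, $u$ is irregular after each event below it, and yet it survives. So $\mathsf U_2$ repairs a strict descendant of $u$ after each of these events, except possibly the current one. Descendants of $u$ are born only in repairs, so they are born fresh. By Lemma~\ref{lem:lazy}, the load of $u$ varies by at most $1/2$. The second part lies within one era, and the load varies by at most $1/10$ by Lemma~\ref{lem:drift}. Thus, the load is within $3/5$ of $[4,14]$, and $u$ is admissible.

\paragraph{Preconditions and statement~\ref{st:secure}.}
By statement~\ref{st:adm}, every run rebuilt by load has admissible children, and repairs meet their precondition. So does the rebuilding of a root of degree larger than $R$. Now consider a bundle of $s\geqslant12$ blocks that a push replaces by $p$ blocks.
\begin{itemize}
\item If it is rebuilt by degree, then $B/5\leqslant sa\leqslant D\leqslant sb=13s\cdot5B$.
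\item If it is rebuilt by load, then $6\leqslant s/2\leqslant\Lambda\leqslant76s$, by statement~\ref{st:adm} or Lemma~\ref{lem:ready}.
\end{itemize}
In both cases, the precondition holds and $1\leqslant p\leqslant13s$. So the parent of the bundle, if proper, remains secure. This is the only way in which the degree or the bundles of children of a proper block of level larger than $L$ can change. Finally, newborn proper blocks and proper blocks of level at most $L$ have moderate degrees, so they are secure.

\paragraph{Statement~\ref{st:height}.}
Consider an era and write $\theta=\theta_L$. At its start, $H\leqslant\theta$. Indeed, either $H=2$, or $L$ has just been incremented and $H\leqslant10\,\theta_{L-1}$, or $L$ has just been decremented and $H<\theta_L$.

We first bound the length of a \emph{sweep}, by which we mean a sequence of consecutive updates of this era in which only the last one may contain a flip or be unfinished. Suppose that the tree has $N$ null nodes when the sweep starts. No frontier block is a strict ancestor of another, so there are at most $N$ of them at that time.

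A frontier block has only young strict descendants, and blocks born among them are young. So it leaves the frontier only by being made young or destroyed, and it does not return before the next flip. Conversely, no block is born on the frontier, and a block enters it only by losing its last old child. Either that child is made young, or it belongs to a run that is rebuilt into young blocks, in which case it had no old child. In both cases, the child has just left the frontier.

Consequently, the blocks that visit the frontier before the flip form at most $N$ chains of increasing levels, and there are at most $10\,\theta N$ of them. By Lemma~\ref{lem:drift}, $\mathsf U_4$ selects each at most $10\,\theta$ times. The sweep therefore has at most $100\,\theta^2N+1$ updates, and it multiplies the number of null nodes by at most $100\,\theta^2+2\leqslant2^\theta$.

Now suppose that $H$ exceeds $10\,\theta$ during this era. Consider the last earlier moment of the era, between two updates, when $H\leqslant\theta$. By~\eqref{eq:size}, the tree then had at most $2^{60\theta}$ null nodes. Since that moment, $\mathsf U_5$ has always found $H>\theta$ and has not incremented $L$, so the completed updates contain at most two flips. The updates since that moment thus form at most three sweeps, and the tree now has at most $2^{63\theta}$ null nodes. But~\eqref{eq:size} requires at least $2^{44(10\theta-1)}$ of them, a contradiction. This completes the proof of Theorem~\ref{thm:constant}.

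\section{Optimal top-down updates}\label{sec:td}

\subsection{Overview}

The algorithm of Section~\ref{sec:constant} works on the \emph{lowest} irregular block and the \emph{lowest} bundle of a branch, which it cannot identify before having seen the whole branch. With look-ahead $\lambda$, we can still make such a choice inside each slice of $\Theta(\lambda)$ ranks, and pay $\calO(1)$ writes per slice. This gives Theorem~\ref{thm:upper}.

Conversely, suppose that an algorithm would not write in some slice while inserting a key $z$. Then it would not write there while inserting a nearby key either. An adversary can use this to enlarge one sub-tree around $z$ without disturbing the smaller ones, which cannot go on forever. This gives Theorem~\ref{thm:lower}.

\subsection{Upper bound}

Let $k=\lfloor\lambda/120\rfloor$. We use block trees whose labels are all $0$. For $j\geqslant0$, \emph{stratum} $j$ consists of the levels $jk+1,\ldots,(j+1)k$, and the loads of its blocks are measured from the base level $jk$. The events of stratum $0$ are the elementary updates. For $j\geqslant1$, the events of stratum $j$ are the repairs at level $jk$, which change the degree of a block of level $jk+1$ by at most $3$. Every rebuilding is by load.

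An update has one step per stratum, from the stratum of the root down to stratum $0$. The step for stratum $j$ runs as follows.
\begin{enumerate}[label=$\mathsf{T}_{\arabic*}$:]
\item If $j=0$, perform the elementary update. If $j\geqslant1$, repair the block of level $jk$ on the search path, provided that it is irregular as a block of stratum $j-1$.
\item If $\mathsf T_1$ produced an event, consider the proper blocks of levels $jk+1,\ldots,(j+1)k-1$ below which it occurred. Repair the lowest irregular one, if there is one.
\item If the root belongs to stratum $j$, normalise it.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
We first show, by induction on time, that all proper blocks are admissible. This ensures that the rebuildings meet their preconditions and that proper blocks have moderate degrees. Let $u$ be a proper block of stratum $j$; it was born fresh.

Suppose that $u$ has level $(j+1)k$. Each event of stratum $j$ below $u$ comes just after the step for stratum $j+1$, which leaves a regular block at that level of the search path. So the load of $u$ always lies within $27/B$ of $[4,14]$. Suppose instead that $u$ has a smaller level and is irregular. Then $\mathsf T_2$ makes Lemma~\ref{lem:lazy} applicable to the period since $u$ was last regular, and its load lies within $1/2$ of $[4,14]$. In both cases, $u$ is admissible.

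Next, we check that the algorithm is top-down. In the step for stratum $j$, let the current node $x$ be the top binary node of the highest block of that stratum on the search path. Then $\rk(x)\leqslant60(j+1)k-1$. The step reads and relinks only descendants of $x$ in strata $j$ and $j-1$. Their ranks are at least $60(j-1)k>\rk(x)-\lambda$, so they lie in the window. If the block of $x$ is proper, it survives the step, so the rank of the sub-tree is preserved. In the last step, $\rk(x)<60k<\lambda$.

Each step performs $\calO(1)$ writes, and there are $\lceil H/k\rceil=\calO(1+\log(n)/\lambda)$ steps. Moreover, a step writes only if it produces an event. Let $E_j$ be the number of events of stratum $j$ during the first $m$ updates. Each event of stratum $j+1$ destroys an irregular block of level $(j+1)k$. That block was born fresh, so at least $B^k/27$ events of stratum $j$ occurred below it. Hence $E_0\leqslant m$ and $E_{j+1}\leqslant27E_j/B^k$, which gives
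\[
E_j\leqslant m\,(27/B^k)^j\qquad\text{and}\qquad\sum_{j\geqslant0}E_j\leqslant2m.\qedhere
\]
\end{proof}

Each step takes time $2^{\calO(\lambda)}$. For fixed $\lambda$, an update thus takes time $\calO(\log n)$, and the bound on $E_j$ shows that the frequency of writes at rank $r$ decreases exponentially with $r$, as in weak AVL trees~\cite{HST15}.

\subsection{Lower bound}

We now consider an arbitrary deterministic top-down algorithm with look-ahead $\lambda$. It may keep any amount of auxiliary memory free of charge, and may know the shape of the whole tree. Set
\[
q=\lfloor\log_2(n)/(3\lambda+4)\rfloor-1\qquad\text{and}\qquad\rho_j=j(3\lambda+4)\quad\text{for }0\leqslant j\leqslant q.
\]
We may assume that $q\geqslant1$. The tree will always have at least $n$ keys, hence a rank of at least $\rho_q+3\lambda+4$.

For $0\leqslant\rho\leqslant\rho_q$, a \emph{$\rho$-piece} is a maximal sub-tree of rank at most $\rho$. The $\rho$-pieces are disjoint, have rank $\rho-1$ or $\rho$, and cover all null nodes. A sub-tree is \emph{left intact} if it remains a sub-tree, with the same shape and keys, and the same search paths end in it. We will use the following consequence of the definition of windows:
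\begin{quote}
$(\ast)$ If the current node of a step has rank at least $\rho+\lambda$, then every sub-tree of rank at most $\rho$ is disjoint from the window, and the step leaves it intact.
\end{quote}

\begin{lemma}\label{lem:far}
Let $\calU$ be a $\rho$-piece contained in a sub-tree $\calW$ of rank at least $\rho+2\lambda+2$. Then $\calW$ contains another $\rho$-piece $\calV$ such that inserting any key that belongs in $\calV$, or deleting the key of any leaf of $\calV$, leaves $\calU$ intact.
\end{lemma}

\begin{proof}
By induction on $t$, a sub-tree of rank at least $\rho+2t$ contains at least $2^t$ of the $\rho$-pieces. So $\calW$ contains at least $2^{\lambda+1}$ of them. We can thus choose $\calV$ as the leftmost or the rightmost one, so that there are more than $2^\lambda$ pieces from $\calU$ to $\calV$, both included.

Consider the first step of the update whose current node $x$ has rank less than $\rho+\lambda$. By~$(\ast)$, all the original pieces are intact when this step starts. Since $x$ lies on the search path, $\calT(x)$ contains $\calV$ or is contained in it. If $\calT(x)$ also met $\calU$, it would contain all pieces from $\calU$ to $\calV$. The roots of these disjoint pieces have rank at least $\rho-1$, so they would lie at depth at most $\lambda$ in $\calT(x)$. There is room for only $2^\lambda$ of them. Hence, $\calT(x)$ is disjoint from $\calU$. The rest of the update modifies only $\calT(x)$ and possibly a key of $\calV$, and leaves $\calU$ intact.
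\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Fix a key $z$ that is not in the tree. Let $\calU_j$ be the $\rho_j$-piece in which the search path of $z$ currently ends, and let $w_j$ be its number of keys. Thus $\calU_0\subseteq\calU_1\subseteq\cdots\subseteq\calU_q$ and $0\leqslant w_j<2^{\rho_j+1}$. The intervals $I_j=[\rho_j-1,\rho_j+\lambda-1]$, for $1\leqslant j\leqslant q$, are pairwise disjoint.

The adversary plays in rounds. In each round, it first simulates the insertion of $z$. Suppose that, for every $j$, this insertion writes during a step whose current node has a rank in $I_j$. Then the adversary does insert $z$, which costs at least $q$ writes, and stops.

Otherwise, choose $j$ such that no step with a rank in $I_j$ writes. Let $\calW\subseteq\calU_j$ be the $(\rho_j-\lambda-1)$-piece in which the search path of $z$ ends. It contains $\calU_{j-1}$, and its rank is at least $\rho_j-\lambda-2=\rho_{j-1}+2\lambda+2$. By Lemma~\ref{lem:far}, there is a new key $\kappa\neq z$ that belongs in $\calW$ and whose insertion leaves $\calU_{j-1}$ intact. The adversary inserts $\kappa$. None of $w_1,\ldots,w_{j-1}$ decreases.

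We claim that $w_j$ increases. As long as the current node has rank at least $\rho_j-1$, property~$(\ast)$ shows that $\calW$ is intact and disjoint from the window. During that time, every comparison has the same outcome for $\kappa$ as for $z$, so the algorithm performs the same steps as in the simulation. Those of rank at least $\rho_j+\lambda$ leave $\calU_j$ intact by~$(\ast)$, and those with a rank in $I_j$ do not write. So $\calU_j$ is intact when the current node first has rank less than $\rho_j-1$. This node lies on the search path of $\kappa$, hence strictly below the root of $\calU_j$. The remaining steps take place in its sub-tree and preserve the rank of that sub-tree. Thus, $\calU_j$ becomes a sub-tree of the same rank with one more key, and the search path of $z$ still ends in it. The new $\rho_j$-piece of $z$ contains this sub-tree, which proves the claim.

To finish the round, the adversary applies Lemma~\ref{lem:far} to the new piece $\calU_q$ and the whole tree. The resulting piece $\calV$ has rank at least $\rho_q-1\geqslant0$, and the adversary deletes the key of one of its leaves. The tree has $n$ keys again, and no $w_i$ decreases during this deletion.

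Each round that does not stop therefore increases $(w_1,\ldots,w_q)$ strictly in lexicographic order. This vector takes at most $\prod_{j=1}^q2^{\rho_j+1}=2^{\calO(\lambda q^2)}$ values, so the adversary eventually stops.
\end{proof}

The deletions only serve to keep the tree small. Without them, the same proof shows that some sequence of at most $m$ insertions into an empty tree contains one that costs $\Omega(\sqrt{\log(m)/\lambda})$ writes. We do not know whether this weaker bound can be attained by AVL trees without auxiliary data when only insertions are allowed.

\end{document}
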